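\documentclass[a4paper]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mc}{\mathcal{M}_c}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\pa}{pa}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
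\newtheorem{exm}[lem]{Example}

\begin{document}

\title{Margins of continuous Bayesian networks are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a finite state-space, the margin of a Bayesian network with hidden
variables is described by polynomial equalities and inequalities that can
be computed from the graph. We show that no effective description exists
once the observed variables are continuous. No algorithm decides whether
two graphs generate the same densities, up to closure in total variation.
This is so even for graphs that have the same nested Markov model and
differ by a single hidden variable, so observational equivalence in this
sense has no complete, checkable graphical criterion. Exact inclusion
between two models of densities is also undecidable.

We further give one graph, on six observed variables of which two are
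continuous, for which it is undecidable whether a piecewise constant density
with rational values belongs to the model. This model has
finite-dimensional sections that are not semi-algebraic.
\end{abstract}

\section{Introduction}

A Bayesian network with hidden variables can be compared with data only
through the distributions that it induces on the observed variables. When
nothing is assumed about the hidden variables, these distributions form the
\emph{marginal model} of the graph. Two questions about it go back at least
to \citet{verma:90}: which distributions belong to the model, and when do
two graphs have the same model? The answer to the second limits what any
method of causal discovery can recover from observations.

For a given finite state-space both questions can be answered in principle.
\citet{evans:18} proved that the equality constraints are exactly those of
the nested Markov model \citep{richardson:23}, which are found by the
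algorithm of \citet{tian:02}. He also conjectured that the marginal model is
always semi-algebraic. This is now known, because the hidden variables can
be given a computable finite number of states \citep{rosset:18, fraser:20}.
Quantifier elimination then produces all the inequalities \citep{geiger:99}.

One might expect the continuous case to be simpler, since some inequalities
disappear there. \citet{pearl:95} conjectured that an instrumental variable
cannot be tested when the treatment is continuous, and this was established
by \citet{bonet:01} and \citet{gunsilius:21}. The following example shows a
similar effect.

\begin{figure}
\begin{center}
\begin{tikzpicture}[rv/.style={circle, draw, very thick, minimum size=6.5mm,
inner sep=0.75mm}, di/.style={->, very thick, color=blue},
bi/.style={<->, very thick, color=red}, >=stealth]
\begin{scope}
\node[rv] (1) at (0,0) {$1$};
\node[rv] (2) at (2,0) {$2$};
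\node[rv] (3) at (4,0) {$3$};
\node[rv] (4) at (1,-1.6) {$4$};
\draw[di] (1) -- (2);
\draw[di] (2) -- (3);
\draw[bi] (1) to[bend left=35] node[above] {$s$} (3);
\draw[bi] (1) -- node[left] {$t$} (4);
\draw[bi] (2) -- node[right] {$u$} (4);
\node at (2,-2.4) {(a)};
\end{scope}
\begin{scope}[xshift=6.2cm]
\node[rv] (1) at (0,0) {$1$};
\node[rv] (3) at (2,0) {$3$};
\node[rv] (5) at (4,0) {$5$};
\node[rv] (2) at (0,-1.6) {$2$};
\node[rv] (4) at (2,-1.6) {$4$};
\node[rv] (6) at (4,-1.6) {$6$};
\draw[di] (1) -- (3);
\draw[di] (2) -- (4);
\draw[di] (3) -- (6);
\draw[di] (4) -- (5);
\draw[bi] (3) -- (5);
\draw[bi] (4) -- (6);
\draw[bi] (5) -- (6);
\node at (2,-2.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A graph that can imitate a hidden common cause of 3 and 4 when
the variables are continuous. (b) The graph $\G_6$, for which membership of
the marginal model is undecidable.}
\label{fig:two}
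\end{center}
\end{figure}

\begin{exm} \label{exm:one}
In Figure \ref{fig:two}(a) each bidirected edge stands for a hidden common
cause. If $X_1$ and $X_2$ are constant then $X_3$ and $X_4$ are independent.
For discrete variables, therefore, adding the edge $3 \leftrightarrow 4$
enlarges the model.

Now let the hidden variables $s,t,u$ be independent fair bits and work modulo
2, as in the constructions of \citet{evans:21}. Vertex 1 can compute
$Z_1 = s+t$ and vertex 2 can compute $Z_2 = Z_1+u$. Vertices 3 and 4 can then
both compute
\[
K = s + Z_2 = t + u,
\]
and $Z_1, Z_2, K$ are independent. If $X_1$ and $X_2$ are continuous, then
$Z_1$ and $Z_2$ can be placed far out in their binary expansions, where the
digits look like independent noise anyway. Repeating this gives vertices 3
and 4 unlimited shared randomness. For distributions with a density, the
edge $3 \leftrightarrow 4$ therefore makes no difference to the closure of the
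model (Lemma \ref{lem:sim}).
\end{exm}

Any characterization of equivalence for continuous variables must say which
hidden variables can be imitated in this way. We show that the answer may
depend on whether certain equations have a solution in some finite group,
and that as a result no algorithm can provide it.

Complete criteria for equivalence are known when there are no hidden
variables \citep{verma:90}, and when only conditional independences are
compared \citep{ali:09}. For the full marginal model, \citet{evans:16} and
\citet{ansanelli:25} give rules for proving or refuting equivalence and apply
them to small graphs. The general methods for testing membership or listing
constraints require finite state-spaces \citep{navascues:20, fraser:20,
sachs:26}. The closest undecidability result in statistics that we know of
concerns the implication problem for conditional independence
\citep{li:23, kuhne:22}. Its input is an arbitrary list of independence
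statements. A single acyclic graph cannot impose such a list, and the
independences that it does imply are decided by d-separation.

\subsection{A Short Group Theory Tutorial}

A \emph{finitely presented group} is given by finitely many generators and
finitely many words in them, the \emph{relators}, which are declared equal to
1. A word equals 1 in the group if and only if it can be written, in the
free group, as a product of conjugates $w r^{\pm 1} w^{-1}$ of relators $r$.
Such a product is a finite certificate that the word is trivial. A
homomorphism to a finite group that does not send the word to 1 is a finite
certificate that it is non-trivial. Some words have neither.

Two disjoint classes of inputs are \emph{recursively inseparable} if there is
no algorithm that halts on every input, accepts the whole of the first
class, and rejects the whole of the second. A property that holds throughout
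one of these classes and fails throughout the other is undecidable, whatever
happens on the remaining inputs. We will turn the first kind of certificate
into a constraint on a marginal model, and the second kind into a
construction like that of Example \ref{exm:one}.

\subsection{Contribution}

Our main result, Theorem \ref{thm:main}, is that equivalence of marginal
models is undecidable for continuous variables. Equivalence may be taken to
mean either that the two sets of densities have the same closure in total
variation, or that they contain exactly the same histograms. Inclusion of one
set of densities in another, with no closure taken, is undecidable as well.
The graphs that we compare for equivalence always have the same nested Markov
model, so they cannot be told apart by conditional independences or Verma
constraints.

Theorem \ref{thm:six} shows that large graphs are not needed for this kind of
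behaviour. Membership is undecidable for the single graph in Figure
\ref{fig:two}(b), and its model has finite-dimensional sections that are not
semi-algebraic. The description available in the finite case therefore
breaks down when just two variables are continuous.

The undecidable problem we start from comes from the work of
\citet{slofstra:19} on the linear system games of \citet{cleve:14}. The two
chains in our graphs are modelled on the two players of such a game, although
all our variables are classical. We also use an argument of
\citet{mihailova:58} about products of free groups and, for the statement on
semi-algebraic sets, a theorem of \citet{wang:18}. What is new is the
translation of these problems into marginal models. Its main step is to show
that \emph{every} choice of hidden variables and structural equations
approximating a certain distribution gives rise to permutations that
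approximately respect the defining relations of a group.

Section \ref{sec:models} defines the models and Section \ref{sec:triples}
the algebraic problem. Section \ref{sec:key} constructs the graphs, and
Section \ref{sec:main} proves the main theorem. Section \ref{sec:six} treats
the graph on six vertices and ends with some discussion. Two technical proofs
are in the appendix.

\section{Marginal Models} \label{sec:models}

We use the graphs of \citet{evans:16}, which suffice to represent the margin
of any directed acyclic graph (DAG).

\begin{dfn}
An \emph{mDAG} $\G$ is a DAG on a finite set $V$ together with a family of
non-empty subsets of $V$, called \emph{faces}. The family contains all
singletons and is closed under taking non-empty subsets. We write $\pa(v)$
for the set of parents of $v$.
\end{dfn}

Each vertex $v$ has a state-space $\X_v$, which is either a finite set or the
interval $[0,1)$. In the second case we call $v$ \emph{continuous}.
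Densities are taken with respect to the product of the uniform distributions.

\begin{dfn}
A \emph{structural model} for $\G$ consists of independent \emph{latent
variables} $U_B$ in standard Borel spaces, one for each maximal face $B$, and
Borel functions $f_v$ that define the observed variables recursively by
\[
X_v = f_v\bigl(X_{\pa(v)}, (U_B)_{B \ni v}\bigr), \qquad v \in V.
\]
The \emph{marginal model} $\M(\G)$ is the set of distributions of $X_V$ that
arise in this way. We write $\Mc(\G)$ for the set of its members that have a
density, and $\Mb(\G)$ for the closure of $\Mc(\G)$ in the total variation
distance $\tv$.
\end{dfn}

Independent noise at a single vertex can be absorbed into the latent variable
of any maximal face containing it. Every $U_B$ may be taken to be uniform on
$[0,1)$.

\subsection{Equivalence}

\begin{dfn}
Two mDAGs $\G_1$ and $\G_2$ on $V$ are \emph{equivalent for continuous
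variables} if $\Mb(\G_1) = \Mb(\G_2)$ when every vertex is continuous.
\end{dfn}

Taking the closure has no effect on testing. At any sample size, the rejection
probability of a test is continuous in total variation, so a test has the
same size over $\Mc(\G)$ as over $\Mb(\G)$.

We also compare models without taking closures. A \emph{histogram} is a
distribution on $[0,1)^V$ whose density, for some $n$, is constant on each
cell of the regular grid of mesh $1/n$.

\subsection{The Nested Model} \label{sec:nested}

For $C \subseteq V$, join two vertices of $C$ if they lie in a common face.
The resulting connected components are the \emph{districts} of $C$. On a
finite state-space, the nested Markov model $\mathcal{N}(\G)$ is defined by a
recursion over subsets of $V$ \citep[Section 3]{evans:18}. It starts from
$C=V$ and has two kinds of step:
\begin{enumerate}[1.]
\item pass to a district of $C$;
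\item delete a vertex that has no child in $C$.
\end{enumerate}
We need only one feature of the definition: the faces enter it solely through
the partition into districts of each set that is reached.

\section{Triple Systems} \label{sec:triples}

\begin{dfn}
A \emph{triple system} $\Sigma = (S,\T)$ consists of a finite set $S$ of
symbols, two distinct members of which are named $e$ and $J$, and a set
$\T \subseteq S^3$ in which every symbol occurs. Its group is
\[
\Gamma(\Sigma) = \bigl\langle S \bigm| e = 1, \ \ ab = c \text{ and } ba = c
\text{ for } (a,b,c) \in \T \bigr\rangle.
\]
The system is \emph{contradictory} if $J=1$ in $\Gamma(\Sigma)$. It is
\emph{solvable} if there is a homomorphism $a \mapsto q_a$ from
$\Gamma(\Sigma)$ to a finite group $F$ such that $q_a^2 = 1$ for every
$a \in S$, and $q_J$ is central in $F$ and different from 1.
\end{dfn}

\begin{prop} \label{prop:insep}
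The solvable and the contradictory triple systems are recursively inseparable.
\end{prop}

\begin{proof}
This is a short consequence of a theorem of \citet{slofstra:19}; see
Appendix \ref{sec:insep}.
\end{proof}

We will use a contradiction in the following quantitative form. Let
$\varphi$ be a function on a product $\Omega \times \Omega'$ of finite sets,
and let $W$ be uniform on this product. For a permutation $T$ of
$\Omega \times \Omega'$ put
\[
\|T\|_\varphi = \Pr\{\varphi(TW) \neq \varphi(W)\}.
\]
Permutations preserve the distribution of $W$, so
$\|T^{-1}\|_\varphi = \|T\|_\varphi$ and
$\|TT'\|_\varphi \leq \|T\|_\varphi + \|T'\|_\varphi$. We write
$(\alpha,\gamma)$ for the permutation that acts as $\alpha$ on $\Omega$ and as
$\gamma$ on $\Omega'$.

\begin{lem} \label{lem:words}
For each contradictory system $\Sigma$ there is a constant $C_\Sigma$ with
the following property. Let $\Omega,\Omega',\varphi$ be as above, and let
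$\gamma_a$, $a \in S$, be permutations of $\Omega'$ with $\gamma_e = \id$.
Suppose that
\begin{enumerate}[(i)]
\item for each $a \in S$ there is a permutation $\alpha_a$ of $\Omega$ with
$\|(\alpha_a,\gamma_a)\|_\varphi \leq \vep$;
\item for each $(a,b,c) \in \T$, both
$\|(\id,\gamma_a\gamma_b\gamma_c^{-1})\|_\varphi$ and
$\|(\id,\gamma_b\gamma_a\gamma_c^{-1})\|_\varphi$ are at most $\vep$.
\end{enumerate}
Then $\|(\id,\gamma_J)\|_\varphi \leq C_\Sigma \, \vep$.
\end{lem}

\begin{proof}
We follow \citet{mihailova:58}. Fix an identity
$J = \prod_i w_i r_i^{\pm 1} w_i^{-1}$ in the free group on $S$, in which each
$r_i$ is one of the relators $e$, $abc^{-1}$, $bac^{-1}$. Extend $\alpha$ and
$\gamma$ to homomorphisms on the free group. Then
\[
(\id,\gamma_J) = \prod_i (\alpha_{w_i},\gamma_{w_i}) \,
(\id,\gamma_{r_i})^{\pm 1} \, (\alpha_{w_i},\gamma_{w_i})^{-1}.
\]
By subadditivity we can take $C_\Sigma = \sum_i (2|w_i|+1)$, where $|w|$ is the
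length of $w$.
\end{proof}

\section{Key Graphs} \label{sec:key}

\subsection{Imitating a Latent Variable}

We first isolate the mechanism of Example \ref{exm:one}. Let $Y$ be a
non-empty set of childless vertices in an mDAG $\G$. Let $\G^+$ be obtained
from $\G$ by making $Y$ and its non-empty subsets faces. Let $\D$ be a DAG on
$V$ that is complete on $Y$, has no other edges, and has only singleton faces.
Thus $\M(\D)$ consists of the distributions under which the vector $X_Y$ and
the variables $X_v$, $v \notin Y$, are mutually independent. In particular
$\M(\D) \subseteq \M(\G^+)$.

\begin{dfn} \label{dfn:key}
We say that $\G$ \emph{generates a key} for $Y$ if it has a structural model
on finite state-spaces, with observed variables $Z_v$, such that
\begin{enumerate}[(i)]
\item the $Z_v$ with $v \in Y$ are all equal to one fair bit $K$;
\item each $Z_v$ with $v \notin Y$ is uniform on a set with at least two elements;
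\item $K$ and the $Z_v$, $v \notin Y$, are mutually independent.
\end{enumerate}
\end{dfn}

\begin{lem} \label{lem:sim}
Suppose that $\G$ generates a key for $Y$, and let all vertices be continuous.
Then $\Mb(\G) = \Mb(\G^+)$, the models $\M(\G)$ and $\M(\G^+)$ contain the same
histograms, and $\Mc(\D) \subseteq \Mc(\G)$.
\end{lem}

\begin{proof}
Run countably many independent copies of the model in Definition
\ref{dfn:key}. Each $v \notin Y$ obtains a sequence $\zeta_v$ with an atomless
distribution $\nu_v$. The vertices of $Y$ share a sequence of fair bits, which
we read as a uniform variable $\kappa$ on $[0,1)$. The $\zeta_v$ and $\kappa$
are mutually independent. Put $\nu = \bigotimes_{v \notin Y} \nu_v$. We use the
fact that any two atomless standard Borel probability spaces are related by a
measure-preserving Borel isomorphism \citep[Theorem 17.41]{kechris:95}.

Let $P \in \Mc(\G^+)$. If $Y$ is a face of $\G$ then $\G^+=\G$ and the first two
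claims are trivial, so suppose it is not. Generate $X_V \sim P$ from a structural
model for $\G^+$, using $\kappa$ as the latent variable of the face $Y$ and
fresh independent variables for the other faces. Then $(X_V,\zeta)$ has
distribution $P \otimes \nu$.

Fix $n$. For $v \notin Y$ choose a Borel isomorphism
$(x,\zeta_v) \mapsto \psi_v(x,\zeta_v)$ onto $[0,1)$ that sends
$\mathrm{Leb} \otimes \nu_v$ to Lebesgue measure, and for which
$\psi_v(x,\zeta_v)$ lies in the same grid interval of length $1/n$ as $x$.
This can be done separately on each interval. Put
$X'_v = \psi_v(X_v,\zeta_v)$ for $v \notin Y$ and $X'_v = X_v$ for $v \in Y$,
and write $X'_V = \psi(X_V,\zeta)$.

No vertex has a parent in $Y$, so each vertex can recover $(X_w,\zeta_w)$ from
$X'_w$ for every parent $w$. With the latent variables of its faces in $\G$ it
can then compute $\zeta_v$ (or $\kappa$, if $v \in Y$), then $X_v$, and finally
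$X'_v$. Hence the distribution $P' = \psi(P \otimes \nu)$ of $X'_V$ belongs to
$\M(\G)$. It has a density because $P \otimes \nu \ll \mathrm{Leb} \otimes \nu$.

Let $P_n$ be the histogram of mesh $1/n$ with the same cell probabilities as
$P$. By construction $\psi(P_n \otimes \nu) = P_n$, so
\[
\tv(P',P) \leq \tv(P',P_n) + \tv(P_n,P) \leq 2\,\tv(P,P_n).
\]
The right-hand side tends to 0 as $n \to \infty$, and it equals 0 for some $n$
if $P$ is a histogram. Since $\M(\G) \subseteq \M(\G^+)$, the first two claims
follow.

Finally let $P \in \Mc(\D)$. For $v \notin Y$, let $X_v$ be the image of
$\zeta_v$ under a Borel isomorphism that carries $\nu_v$ to the $v$-margin of
$P$. Let $X_Y$ be a function of $\kappa$ distributed as the $Y$-margin of $P$.
As before this is a structural model for $\G$, and its distribution is $P$.
\end{proof}

\subsection{The Graph of a Triple System}

Fix a triple system $\Sigma = (S,\T)$, and linear orders on $\T$ and on
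$S \setminus \{J\}$. Let $H$ be the set of pairs $(\rho,I)$ with $\rho \in \T$
and $I \subseteq \{1,2\}$. For $\rho = (a,b,c)$ define the labels
\[
\lambda(\rho,\emptyset) = e, \qquad \lambda(\rho,\{1\}) = a, \qquad
\lambda(\rho,\{2\}) = b, \qquad \lambda(\rho,\{1,2\}) = c.
\]
Every symbol is the label of some $h \in H$.

\begin{dfn} \label{dfn:graph}
The vertices of the \emph{key graph} $\G_\Sigma$ are a \emph{root} $0$, a set
$A$ of \emph{relays}, and a set $Y = \{o\} \cup H$ of \emph{receivers}. The
root has no parents. The relays and their parents are as follows.
\begin{center}
\begin{tabular}{l|l|l}
relay & index & parents\\
\hline
$z_{\rho i}$ & $\rho \in \T$, $i \in \{1,2\}$ & $0$\\
$\ell_\rho$ & $\rho \in \T$ & $z_{\rho 1}$, $z_{\rho 2}$, and all $\ell_{\rho'}$ with $\rho' < \rho$\\
$r_a$ & $a \in S \setminus \{J\}$ & $0$, and all $r_{a'}$ with $a' < a$
\end{tabular}
\end{center}
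For $h = (\rho,I) \in H$ let
\[
A_h = \{z_{\rho i} : i \in I\} \cup \{\ell_\rho\} \cup \{r_{\lambda(h)}\},
\]
where the last term is omitted if $\lambda(h) = J$. The parents of the
receivers are $\pa(o) = A$ and $\pa(h) = A \setminus A_h$. The maximal faces are
\[
\{0,o\}, \qquad \{0\} \cup H, \qquad \text{and} \qquad
\{v\} \cup \{h \in H: v \in A_h\} \quad \text{for each } v \in A.
\]
We denote their latent variables by $s$, $t$ and $U_v$ respectively. The graphs
$\G_\Sigma^+$ and $\D_\Sigma$ are formed from $\G_\Sigma$ and $Y$ as in the
previous subsection.
\end{dfn}

Thus $o$ sees $s$ and the value of every relay. A receiver $h \in H$ sees $t$,
the values of the relays outside $A_h$, and the latent variables of the relays
in $A_h$.

\begin{prop} \label{prop:nested}
For every $\Sigma$ and every finite state-space,
$\mathcal{N}(\G_\Sigma) = \mathcal{N}(\G_\Sigma^+)$.
\end{prop}

\begin{proof}
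For $h = (\rho,I)$ the set $A_h$ contains a child $v_h$ of the root: some
$z_{\rho i}$ if $I \neq \emptyset$, and $r_e$ otherwise. Consecutive members of
the list $o,0,h,v_h$ share a face of $\G_\Sigma$, and $0 \to v_h \to o$.

We claim that if the recursion of Section \ref{sec:nested} for $\G_\Sigma$ reaches a
set containing $o$ and $h$, then this set contains all four vertices. This
is true of $V$. Step 1 preserves it because the four vertices lie in one
district. Step 2 preserves it because $0$ and $v_h$ have children among the
four.

The only pairs that share a face in $\G_\Sigma^+$ but not in $\G_\Sigma$ are the
pairs $\{o,h\}$. Every set reached therefore has the same districts in both
graphs, and the two recursions coincide.
\end{proof}

\subsection{Generating a Key}

\begin{prop} \label{prop:key}
If $\Sigma$ is solvable then $\G_\Sigma$ generates a key for $Y$.
\end{prop}

\begin{proof}
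Let $a \mapsto q_a \in F$ be a solution. Since $q_J$ has order 2, there is a
function $\chi : F \to \Z_2$ with
\begin{equation} \label{eqn:chi}
\chi(q_J g) = \chi(g) + 1, \qquad g \in F.
\end{equation}
Let $s$, $t$ and the latent variables $u_{\rho i}$ of the relays $z_{\rho i}$ be
uniform on $\Z_2$. Let the latent variables $u_\rho$ of $\ell_\rho$ and $u_a$ of
$r_a$ be uniform on $F$. Define the values $Z_0$, $Z_{\rho i}$, $L_\rho$, $R_a$ of
the vertices $0$, $z_{\rho i}$, $\ell_\rho$, $r_a$ by
\begin{align*}
Z_0 &= s + t, &
\prod_{\rho' \leq \rho} L_{\rho'} &= q_a^{Z_{\rho 1}} q_b^{Z_{\rho 2}} u_\rho
\quad \text{for } \rho = (a,b,c),\\
Z_{\rho i} &= Z_0 + u_{\rho i}, &
\prod_{a' \leq a} R_{a'} &= (q_J q_a)^{Z_0} u_a \quad \text{for } a \neq J.
\end{align*}
Products are taken in increasing order, and each equation on the right is solved
for its last factor. Every relay is then a function of its parents and its
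own latent variable. It is uniform given $s$, $t$ and all earlier relays. So the
relays are independent and uniform, and jointly independent of $(s,t)$.

Let $L = \prod_\rho L_\rho$ and $R = \prod_a R_a$, and put
\[
K = s + \chi(L^{-1}R).
\]
The bit $s$ is independent of $Z_0$ and the relays together, so $K$ is a fair
bit that is independent of them. The receiver $o$ can compute $K$.

Consider $h = (\rho,I)$ with $\rho = (a,b,c)$. Let $m_i = u_{\rho i}$ if $i \in I$,
and $m_i = Z_{\rho i}$ otherwise; both $m_1$ and $m_2$ are available to $h$. The
elements $q_a$ and $q_b$ commute, square to 1, and have product $q_c$. Therefore
\[
L = q_{\lambda(h)}^{Z_0} \, \xi, \qquad \text{where} \quad
\xi = q_a^{m_1} q_b^{m_2} u_\rho \prod_{\rho' > \rho} L_{\rho'}.
\]
Similarly $R = (q_J q_{\lambda(h)})^{Z_0} \eta$, where
$\eta = u_{\lambda(h)} \prod_{a' > \lambda(h)} R_{a'}$ if $\lambda(h) \neq J$, and
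$\eta = R$ if $\lambda(h) = J$. The receiver $h$ can compute $\xi$ and $\eta$.
As $q_J$ is central, $L^{-1}R = q_J^{Z_0} \xi^{-1}\eta$. By (\ref{eqn:chi}),
\[
K = s + Z_0 + \chi(\xi^{-1}\eta) = t + \chi(\xi^{-1}\eta),
\]
so $h$ can compute $K$ too.
\end{proof}

\section{Main Results} \label{sec:main}

\begin{thm} \label{thm:main}
Let all observed variables be continuous. Each of the following problems is
undecidable:
\begin{enumerate}[(a)]
\item given two mDAGs, whether they are equivalent for continuous variables;
\item given two mDAGs, whether their marginal models contain the same histograms;
\item given a DAG $\D$ without hidden variables and an mDAG $\G$, whether
$\Mc(\D) \subseteq \Mc(\G)$.
\end{enumerate}
Problems (a) and (b) remain undecidable for pairs of graphs that have the same
directed edges, have the same nested Markov model on every finite state-space,
and differ by the addition of one latent variable.
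\end{thm}

Section \ref{sec:key} deals with solvable systems. It remains to show that, for
a contradictory system, no structural model for $\G_\Sigma$ comes close to
generating a key. Such a model need not have any algebraic form, so our first
task is to find permutations in it.

\subsection{Reduction to Finite Models}

Call a continuous vertex $v$ \emph{simple} if it has a child, lies in exactly
one maximal face, and all other members of that face are childless. We write
$U_v$ for the latent variable of this face. Distinct simple vertices have
distinct latent variables, and $U_v$ is independent of $X_{\pa(v)}$. All relays
of a key graph are simple.

A \emph{truncation} of a distribution $P$ is obtained by replacing each
continuous variable $X_v$ with its first $n_v \geq 1$ binary digits. Finite
variables are left as they are.

\begin{lem} \label{lem:finite}
Let $A$ be a set of simple vertices of $\G$, and let $P$ be a limit in total
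variation of members of $\M(\G)$. Suppose that under $P$ each $X_v$, $v \in A$, is
uniform and independent of $X_{\pa(v)}$. Then for every $\delta > 0$ there are a
truncation of $P$ and a structural model for $\G$ on the truncated state-space
such that
\begin{enumerate}[(i)]
\item the distribution of the model is within $\delta$ of the truncation of $P$;
\item every latent variable is uniform on a finite set;
\item for each $v \in A$ there is a finite set $\W_v = \{0,1\}^{n_v} \times \mathcal{R}_v$
and, for every value $x$ of the parents of $v$, a bijection $d_v(x)$ from the
range $\U_v$ of $U_v$ onto $\W_v$ whose first component is $f_v(x,\cdot)$.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix \ref{sec:finite}.
\end{proof}

In such a model we write $W_v = d_v(X_{\pa(v)})\,U_v$. This variable determines
$X_v$, and together with $X_{\pa(v)}$ it determines $U_v$.

\subsection{Contradictory Systems}

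Let all vertices of $\G_\Sigma$ be continuous. Let $P^*$ be the uniform distribution
on the set of points of $[0,1)^V$ at which all receivers have the same first binary
digit. This is a histogram, and
$P^* \in \Mc(\D_\Sigma) \subseteq \Mc(\G_\Sigma^+)$.

\begin{prop} \label{prop:sound}
If $\Sigma$ is contradictory, then $P^*$ is at positive total variation distance
from $\M(\G_\Sigma)$.
\end{prop}

\begin{proof}
Suppose not. Fix $\delta > 0$ and apply Lemma \ref{lem:finite} to $P^*$, with $A$ the
set of relays. Let $K_v$ be the first digit of the receiver $v$ in the resulting
model. Then
\begin{equation} \label{eqn:agree}
\Pr(K_h \neq K_o) \leq \delta, \qquad h \in H,
\end{equation}
and the distribution of $(X_A,K_o)$ is within $\delta$ of uniform. We show that
(\ref{eqn:agree}) forces $K_o$ to be nearly a function of $X_A$.

\medskip\noindent\emph{Step 1: a change of variables.}
Let $W = (W_v)_{v \in A}$ and $\W = \prod_{v \in A} \W_v$. Every parent of a relay
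is the root or another relay. So for each value of $X_0$ the map
$(U_v)_{v \in A} \mapsto W$ is a bijection. It follows that $s$, $t$ and $W$ are
independent and uniform, and that they determine every variable in the model. We
call a value of $(s,t,W)$ a \emph{state}. We can write $K_o = \varphi_s(W)$, where
$\varphi_s$ depends on $W$ only through $X_A$.

\medskip\noindent\emph{Step 2: changes that a receiver cannot see.}
Fix values $s$, $s'$ and $t$, and let $x = f_0(s,t)$ and $x' = f_0(s',t)$. For
$h \in H$ and $w \in \W$, define $w' = T_h w$ one coordinate at a time in
topological order:
\begin{itemize}
\item if $v \notin A_h$, then $w'_v = w_v$;
\item if $v \in A_h$, then $w'_v$ is the unique value for which $U_v$ is the same in
the states $(s,t,w)$ and $(s',t,w')$.
\end{itemize}
Exchanging $s$ and $s'$ gives the inverse map, so $T_h$ is a permutation of $\W$.
The receiver $h$ has the same parent values and latent variables in the two
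states, and so $K_h$ is the same in both. Put
\[
\vep = \vep(s,s',t) = \max_{h \in H} \, \Pr\nolimits_W\{\varphi_s(W) \neq \varphi_{s'}(T_h W)\}.
\]
If $s,s',t,W$ are drawn independently and uniformly, then both $(s,t,W)$ and
$(s',t,T_hW)$ are uniform states. Applying (\ref{eqn:agree}) to each of them and summing
over $h$ gives
\begin{equation} \label{eqn:mean}
\E\,\vep \leq 2|H|\delta.
\end{equation}

\medskip\noindent\emph{Step 3: relations between the $T_h$.}
Keep $s,s',t$ fixed. Write $\W = \Omega \times \Omega'$, where $\Omega$ holds the
coordinates of the relays $z_{\rho i}$ and $\ell_\rho$, and $\Omega'$ holds those of
the relays $r_a$. There are no edges between these two groups. Hence
\[
T_h = (\alpha_h, \beta_{\lambda(h)})
\]
for permutations $\alpha_h$ of $\Omega$ and $\beta_{\lambda(h)}$ of $\Omega'$. The
second depends on $h$ only through its label, because the label determines which
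$r_a$ belongs to $A_h$. In particular $\beta_J = \id$.

Fix $\rho \in \T$, and change coordinates on $\Omega$ by replacing $w_{\ell_\rho}$
with the corresponding value of $U_{\ell_\rho}$. The root is not a parent of
$\ell_\rho$, so this is the same change of coordinates for $x$ as for $x'$. In the
new coordinates, $\alpha_{(\rho,I)}$ applies $d_v(x')d_v(x)^{-1}$ to the coordinate
$v = z_{\rho i}$ for each $i \in I$, and fixes all other coordinates. Therefore
\begin{equation} \label{eqn:comm}
\alpha_{(\rho,\emptyset)} = \id, \qquad
\alpha_{(\rho,\{1\})}\alpha_{(\rho,\{2\})} =
\alpha_{(\rho,\{2\})}\alpha_{(\rho,\{1\})} = \alpha_{(\rho,\{1,2\})}.
\end{equation}

\medskip\noindent\emph{Step 4: using the contradiction.}
Write $\|\cdot\|$ for $\|\cdot\|_{\varphi_{s'}}$. Let $T_* = (\id,\beta_e)$, which
equals $T_{(\rho,\emptyset)}$ for every $\rho$. Put
\[
\gamma_a = \beta_a\beta_e^{-1}, \qquad
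N_h = T_h T_*^{-1} = (\alpha_h,\gamma_{\lambda(h)}).
\]
Then $\gamma_e = \id$. Comparing both sides with $\varphi_s(W)$ shows that
\[
\|N_h\| = \Pr\nolimits_W\{\varphi_{s'}(T_hW) \neq \varphi_{s'}(T_*W)\} \leq 2\vep.
\]
For $\rho = (a,b,c)$, (\ref{eqn:comm}) gives
\[
N_{(\rho,\{1\})} N_{(\rho,\{2\})} N_{(\rho,\{1,2\})}^{-1}
= (\id,\gamma_a\gamma_b\gamma_c^{-1}),
\]
and exchanging the first two factors gives $(\id,\gamma_b\gamma_a\gamma_c^{-1})$.
Every symbol is a label, so the hypotheses of Lemma \ref{lem:words} hold with
$6\vep$ in place of $\vep$. Since $\beta_J = \id$ we have
$(\id,\gamma_J) = T_*^{-1}$, and thus $\|T_*\| \leq 6C_\Sigma\vep$. Consequently
\begin{equation} \label{eqn:close}
\Pr\nolimits_W\{\varphi_s(W) \neq \varphi_{s'}(W)\} \leq \vep + \|T_*\|
\leq (1+6C_\Sigma)\,\vep.
\end{equation}

\medskip\noindent\emph{Step 5: averaging.}
Let $p = \Pr(K_o = 1 \mid X_A)$. The vector $X_A$ is exactly uniform, so
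$\E|p-\frac12|$ is the distance of the distribution of $(X_A,K_o)$ from uniform,
and is at most $\delta$. Given $W$, the bits $\varphi_s(W)$ and $\varphi_{s'}(W)$ are
independent with mean $p$. Hence
\[
\Pr\{\varphi_s(W) \neq \varphi_{s'}(W)\} = \E\,2p(1-p)
\geq \tfrac12 - \E|p-\tfrac12| \geq \tfrac12 - \delta.
\]
Together with (\ref{eqn:mean}) and (\ref{eqn:close}) this gives
$\frac12 - \delta \leq 2|H|(1+6C_\Sigma)\delta$. The constants depend only on
$\Sigma$, so this is false for small $\delta$.
\end{proof}

The zeros of the density of $P^*$ play no essential part. Approximating its
$Y$-margin by a smooth positive density gives a smooth positive density in
$\Mc(\D_\Sigma)$ that still lies outside $\Mb(\G_\Sigma)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graphs $\G_\Sigma$, $\G_\Sigma^+$ and $\D_\Sigma$ are computable from $\Sigma$.
Ask (a) and (b) of the pair $\G_\Sigma,\G_\Sigma^+$, and (c) of the pair
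$\D_\Sigma,\G_\Sigma$. If $\Sigma$ is solvable, all three answers are yes, by
Proposition \ref{prop:key} and Lemma \ref{lem:sim}. If $\Sigma$ is contradictory, all
three are no, by Proposition \ref{prop:sound}. An algorithm for any of the three
problems would therefore contradict Proposition \ref{prop:insep}. The last
assertion follows from Proposition \ref{prop:nested}.
\end{proof}

\subsection{A Consequence for Discrete Variables}

Given an mDAG $\G$ and a set $Y$ of vertices, define $P_m^*$ as follows. The
vertices of $Y$ all equal one fair bit. The other vertices are uniform on
$\{1,\ldots,m\}$, independently of each other and of this bit. For each $m$ it is
decidable whether $P_m^* \in \M(\G)$, by the results quoted in the introduction.

\begin{cor}
It is undecidable, given $\G$ and $Y$, whether $P_m^* \in \M(\G)$ for some $m$.
When such an $m$ exists, the least one is not bounded by any computable function
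of the number of vertices.
\end{cor}

\begin{proof}
If $\Sigma$ has a solution in $F$, then $m = |F|$ is even. Padding the binary root and
relays of Proposition \ref{prop:key} with independent noise gives
$P_m^* \in \M(\G_\Sigma)$. Conversely, if $P_m^* \in \M(\G_\Sigma)$, then spreading
each value uniformly over an interval gives $P^* \in \M(\G_\Sigma)$, so $\Sigma$ is not
contradictory. Proposition \ref{prop:insep} gives the first claim. A computable
bound would reduce the question to finitely many decidable ones.
\end{proof}

\section{Undecidability for a Fixed Graph} \label{sec:six}

So far the triple system has been encoded in the graph. It can instead be encoded
in the distribution. Let $\G_6$ be the mDAG in Figure \ref{fig:two}(b). Its directed
edges are $1 \to 3 \to 6$ and $2 \to 4 \to 5$, and its maximal faces are $\{1\}$,
$\{2\}$, $\{3,5\}$, $\{4,6\}$ and $\{5,6\}$.

Let $S$ and $C$ be finite sets. A \emph{table} is a function
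$\tau : S \times S \to C$. For a distribution $\mu$ on tables, define $P_\mu$ as
follows. The variables $X_1,\ldots,X_5$ are independent, with $X_1,X_2$ uniform on
$S$, with $X_3,X_4$ uniform on $[0,1)$, and with $X_5 \sim \mu$. The last variable is the
table entry $X_6 = X_5(X_1,X_2)$. The map $\mu \mapsto P_\mu$ is affine and preserves
total variation distance.

\begin{thm} \label{thm:six}
The following statements hold, and they also hold with $\Mb(\G_6)$ in place of $\M(\G_6)$.
\begin{enumerate}[(a)]
\item For $C = \Z_2$, no algorithm decides, given $S$ and a distribution $\mu$ with
rational probabilities, whether $P_\mu \in \M(\G_6)$.
\item For $S = \{0,1\}$ and a sufficiently large finite set $C$, the set
$\{\mu : P_\mu \in \M(\G_6)\}$ is not semi-algebraic.
\end{enumerate}
\end{thm}

\subsection{Permutation Tables}

\begin{dfn}
Let $\Omega$ and $\Omega'$ be finite sets, with permutations $\pi_a$ and $\sigma_a$
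respectively for each $a \in S$, and let $\varphi : \Omega \times \Omega' \to C$. The
associated \emph{permutation table} is the random table
\[
\tau(a,b) = \varphi(\pi_a\omega,\sigma_b\omega'),
\]
where $(\omega,\omega')$ is uniform on $\Omega \times \Omega'$. Let $\K$ be the convex
hull of the distributions of all permutation tables, and $\overline{\K}$ its closure.
\end{dfn}

\begin{prop} \label{prop:tables}
If $\mu \in \K$ then $P_\mu \in \M(\G_6)$. Moreover, $P_\mu \in \Mb(\G_6)$ if and only if
$\mu \in \overline{\K}$.
\end{prop}

\begin{proof}
Let $\mu$ be a finite mixture of permutation tables, with data
$\Omega_j,\Omega'_j,\varphi_j$. Taking products over $j$ of symmetric groups, we may
regard the $\pi_a$ as elements of one finite group $F$ that acts on every $\Omega_j$.
Likewise the $\sigma_b$ lie in one finite group $F'$ that acts on every $\Omega'_j$.

Let $U_3$ and $U_4$, the latent variables of $\{3,5\}$ and $\{4,6\}$, be uniform on $F$
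and $F'$. Let the latent variable of $\{5,6\}$ be $(j,\omega,\omega')$, where $j$ has
the mixing distribution and $(\omega,\omega')$ is uniform on $\Omega_j \times \Omega'_j$.
With $X_1,X_2$ uniform on $S$, put
\begin{align*}
Z_3 &= \pi_{X_1}U_3, & X_5(a,b) &= \varphi_j(\pi_aU_3\,\omega,\ \sigma_bZ_4\,\omega'),\\
Z_4 &= \sigma_{X_2}^{-1}U_4, & X_6 &= \varphi_j(Z_3\,\omega,\ U_4\,\omega').
\end{align*}
Then $X_1,X_2,Z_3,Z_4$ are independent and uniform, and $X_6 = X_5(X_1,X_2)$. Given
these four variables and $j$, the pair $(U_3\omega,Z_4\omega')$ is uniform. So $X_5$ has
distribution $\mu$ and is independent of the four. Spreading $Z_3$ and $Z_4$ over equal
subintervals of $[0,1)$ with independent noise gives $P_\mu \in \M(\G_6)$. Taking limits,
$P_\mu \in \Mb(\G_6)$ for all $\mu \in \overline{\K}$.

Conversely, let $P_\mu \in \Mb(\G_6)$. Apply Lemma \ref{lem:finite} with $A = \{3,4\}$ and
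$\delta < |S|^{-2}$, and let $\kappa$ be the latent variable of $\{5,6\}$. The variables
$(X_1,X_2)$, $\kappa$, $U_3$ and $W_4$ are independent, the last two are uniform, and $X_5$
is a function of $(\kappa,U_3,W_4)$. We can write $X_6 = \varphi_\kappa(W_3,U_4)$.
Hence $X_6 = \tau(X_1,X_2)$, where
\[
\tau(a,b) = \varphi_\kappa\bigl(d_3(a)\,U_3,\ d_4(b)^{-1}W_4\bigr).
\]
After identifying $\U_v$ with $\W_v$ for $v = 3,4$, this is a permutation table for each
value of $\kappa$. So the distribution of $\tau$ lies in $\K$.

The event $X_5(X_1,X_2) \neq \tau(X_1,X_2)$ has probability at most $\delta$. The pair
$(X_1,X_2)$ is independent of $(X_5,\tau)$, and takes each value with probability at least
$|S|^{-2}-\delta$. Therefore $\Pr(X_5 \neq \tau) \leq \delta/(|S|^{-2}-\delta)$. The
distribution of $X_5$ is within $\delta$ of $\mu$, and letting $\delta \to 0$ gives
$\mu \in \overline{\K}$.
\end{proof}

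\begin{proof}[Proof of Theorem \ref{thm:six}]
(a) Given a triple system $\Sigma = (S,\T)$, let $\LL$ be the set of tables with values
in $\Z_2$ that satisfy
\begin{align*}
\tau(a,a) &= \tau(e,e) && \text{for } a \in S,\\
\tau(a,c) = \tau(e,b), \quad \tau(b,c) &= \tau(e,a) && \text{for } (a,b,c) \in \T,\\
\tau(e,J) &= \tau(e,e) + 1.
\end{align*}

Suppose that $\Sigma$ has a solution in $F$. Choose $\chi$ uniformly from the affine space
of functions satisfying (\ref{eqn:chi}). Take $\Omega = \Omega' = F$, let $\pi_a$ and
$\sigma_a$ be left multiplication by $q_a$, and let
$\varphi(\omega,\omega') = \chi(\omega^{-1}\omega')$. Averaging over $\chi$ gives a member
$\mu$ of $\K$. Since $q_J$ is central, for fixed $\omega,\omega'$ the function
$g \mapsto \chi(\omega^{-1}g\omega')$ has the same distribution as $\chi$. So $\mu$ is the
distribution of the table $(a,b) \mapsto \chi(q_a^{-1}q_b)$. This table lies in $\LL$ and is
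linear in $\chi$. Hence $\mu$ is uniform on a non-empty affine subspace of $\LL$, and
$P_\mu \in \M(\G_6)$.

Suppose instead that $\Sigma$ is contradictory. Let $\tau$ be any permutation table, and put
$\vep = \Pr(\tau \notin \LL)$. Replacing $\pi_a$ by $\pi_a\pi_e^{-1}$ and $\sigma_a$ by
$\sigma_a\sigma_e^{-1}$ does not change the distribution of $\tau$, so we may assume that
$\pi_e$ and $\sigma_e$ are identities. The first two lines defining $\LL$ show that
\[
\|(\pi_a,\sigma_a)\|_\varphi, \qquad \|(\pi_a,\sigma_c\sigma_b^{-1})\|_\varphi, \qquad
\|(\pi_b,\sigma_c\sigma_a^{-1})\|_\varphi
\]
are at most $\vep$, for $a \in S$ in the first case and $(a,b,c) \in \T$ in the others. Now
$(\pi_a,\sigma_a)(\pi_a,\sigma_c\sigma_b^{-1})^{-1} = (\id,\sigma_a\sigma_b\sigma_c^{-1})$,
and likewise with $a$ and $b$ exchanged. Lemma \ref{lem:words} gives
$\|(\id,\sigma_J)\|_\varphi \leq 2C_\Sigma\vep$, whereas the third line gives
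$\|(\id,\sigma_J)\|_\varphi \geq 1-\vep$. Thus $\vep \geq 1/(1+2C_\Sigma)$. This bound passes to
mixtures and limits, so $P_\mu \notin \Mb(\G_6)$ for every $\mu$ supported on $\LL$.

If membership of $\M(\G_6)$ or of $\Mb(\G_6)$ were decidable, we could test the uniform
distribution on each of the finitely many non-empty affine subspaces of $\LL$, and accept
$\Sigma$ if any of them passed. This contradicts Proposition \ref{prop:insep}.

(b) Let $S = \{0,1\}$. We claim that $\overline{\K}$ is the set of distributions of a
$2 \times 2$ window in a stationary $C$-valued random field on $\Z^2$. That set is convex and
compact. In a permutation table we may again take $\pi_0$ and $\sigma_0$ to be identities. The
table is then a window of the stationary field
$(i,j) \mapsto \varphi(\pi_1^i\omega,\sigma_1^j\omega')$. Conversely, given a stationary field,
let $\varphi$ be a sample of it on $\{0,\ldots,n-1\}^2$, and let $\pi_1,\sigma_1$ be cyclic
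shifts. The resulting member of $\K$ is within $2/n$ of the window distribution. This
proves the claim.

\citet{wang:18} show that for $|C| \geq 2947$ the set of nearest-neighbour marginal
distributions of stationary fields on $\Z^2$ is not semi-algebraic. This set is a linear image
of $\overline{\K}$, so $\overline{\K}$ is not semi-algebraic either. By Proposition
\ref{prop:tables}, both $\{\mu : P_\mu \in \M(\G_6)\}$ and $\{\mu : P_\mu \in \Mb(\G_6)\}$ have
closure $\overline{\K}$. The closure of a semi-algebraic set is semi-algebraic, so neither of
them is semi-algebraic.
\end{proof}

\subsection{Discussion}

Theorem \ref{thm:main} rules out a computable canonical form for continuous marginal models,
of the kind that essential graphs provide for DAGs. Any computable summary of a graph must
either merge some inequivalent graphs or separate some equivalent ones. Theorem
\ref{thm:six} shows that compatibility with one small graph cannot always be settled, even
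when the distribution is known exactly. Working with a tractable supermodel, such as the
nested model, was proposed by \citet{evans:18} as a practical compromise. For continuous
variables some compromise is unavoidable.

Our proofs rely on the presence of spare digits in a distribution with a density. They do not
settle whether one can decide that two graphs have the same model on every finite state-space
simultaneously, which is the relation studied by \citet{ansanelli:25}. They also leave open the
decidability of the exact equality $\Mc(\G_1) = \Mc(\G_2)$, as opposed to inclusion, and of the
special case of equivalence in which one model is saturated.

\appendix

\section{Technical Proofs}

\subsection{Proof of Proposition \ref{prop:insep}} \label{sec:insep}

Consider a system of linear equations over $\Z_2$. Its \emph{solution group} has a generator
$x_j$ for each variable and one further generator $J$. The relations say that every generator
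squares to 1, that $J$ is central, and that generators occurring in a common equation commute.
In addition, $x_{j_1} \cdots x_{j_k} = J^b$ for each equation with variables $j_1,\ldots,j_k$
and right-hand side $b$.

We use Theorem 1.3 of \citet{slofstra:19}, which rests on the groups of
\citet{kharlampovich:17}. It is stated there for games. The form below is its translation by
the theorems of \citet{cleve:14} and \citet{cleve:17}, which are recalled in Section 3 of the
same paper.

\begin{thm}[Slofstra] \label{thm:slofstra}
For every computable function $f$ there is a sequence of linear systems over $\Z_2$, the $n$th
computable in time $\exp(O(n))$, whose solution groups $\Gamma_n$ have the following properties.
\begin{enumerate}[(i)]
\item $J \neq 1$ in $\Gamma_n$ if and only if $J$ is non-trivial in some finite-dimensional
representation of $\Gamma_n$.
\item For any algorithm that decides whether $J \neq 1$ in $\Gamma_n$, the maximum running time
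over $n \leq N$ is at least $f(N)$ for all sufficiently large $N$.
\end{enumerate}
\end{thm}

We convert a linear system into a triple system. Start with the symbols $e$, $J$ and $x_j$.
\begin{itemize}
\item Express each relation $y^2 = 1$ by the triple $(y,y,e)$.
\item Express each relation $yy' = y'y$ by a triple $(y,y',c)$ with a new symbol $c$.
\item For a relation $x_{j_1} \cdots x_{j_k} = J^b$, put $p_0 = e$ and take new symbols
$p_1,\ldots,p_k$. Use the triples $(p_{i-1},x_{j_i},p_i)$ for $1 \leq i \leq k$, together with
$(p_k,e,J)$ if $b=1$, or $(p_k,e,e)$ if $b=0$.
\end{itemize}
Eliminating the new symbols shows that the group of this triple system is the solution group.
Every symbol represents a product of pairwise commuting generators, and so squares to 1.

If $J=1$ in the solution group, the triple system is contradictory. Suppose that $J$ is
non-trivial in a finite-dimensional representation. Finitely generated linear groups are
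residually finite \citep{malcev:40}, so $J$ is non-trivial in a finite quotient. It is central
there, and so the triple system is solvable.

Suppose now that some algorithm halts on all triple systems and separates the solvable from
the contradictory ones. Compose it with the conversion above. The running time of the
composite on linear systems of description length at most $l$ is bounded by a computable
increasing function $g(l) \geq l$. Apply Theorem \ref{thm:slofstra} with
$f(N) = 2^{g(2^{N^2})}$. By (i), each system in the resulting sequence converts to one that is
solvable or contradictory, so our algorithm decides whether $J \neq 1$ in $\Gamma_n$. For large
$N$ and all $n \leq N$, constructing the $n$th system and running the algorithm takes time
polynomial in $g(2^{N^2})$. This contradicts (ii). \qed

\subsection{Proof of Lemma \ref{lem:finite}} \label{sec:finite}

Let $\vep > 0$. Take a structural model whose distribution is within $\vep$ of $P$, with all
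latent variables uniform on $[0,1)$. Write $[X_v]$ for the truncation of $X_v$.

We choose the truncations in reverse topological order. On reaching $v$, if $v$ is continuous,
fix $n_v \geq 1$ large enough to include every digit of $X_v$ used by the functions already
chosen for its children. The variable $[X_v]$ takes finitely many values. It is measurable with
respect to the parents and latent variables of $v$, whose $\sigma$-algebra is generated by an
increasing sequence of finite truncations. So there is a function $g_v$ of finitely many digits
of these variables that equals $[X_v]$ with probability at least $1-\vep$.

Truncate each latent variable so that all the digits used by the $g_v$ are kept, and keep at
least $n_v$ digits of $U_v$ for $v \in A$. The $g_v$ now define a finite structural model for
$\G$ that satisfies (ii). Outside an event of probability at most $|V|\vep$, all the $g_v$ are
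correct on the original variables. Induction in topological order then shows that the finite
model reproduces every $[X_v]$. Its distribution $Q$ is therefore within
$\vep_1 = (|V|+1)\vep$ of the truncation of $P$.

Let $v \in A$, and let $\Delta_v(x)$ be the distance of the distribution of $g_v(x,U_v)$ from
uniform. Since $U_v$ is independent of the parents of $v$,
\[
\E_Q\,\Delta_v(X_{\pa(v)}) =
\tv\bigl(Q_{\pa(v) \cup \{v\}},\ Q_{\pa(v)} \otimes \mathrm{unif}\bigr) \leq 2\vep_1,
\]
where the inequality uses the hypothesis on $P$. The size of $\U_v$ is a multiple of $2^{n_v}$.
For each $x$ we can therefore alter $g_v(x,\cdot)$ on a fraction $\Delta_v(x)$ of its arguments so
that it takes every value equally often. Call the result $f_v(x,\cdot)$, and put $f_v = g_v$ for
$v \notin A$.

In the model defined by the $g_v$, the probability that an altered argument is used at some vertex
is at most $2|A|\vep_1$. If none is used, the two finite models give the same output. So (i) holds
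for the new model once $(2|A|+1)\vep_1 \leq \delta$. Finally, the fibres of $f_v(x,\cdot)$ all have
size $|\U_v|/2^{n_v}$. Labelling the points of each fibre by a set $\mathcal{R}_v$ of this size gives
the bijections in (iii). \qed

\end{document}
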